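\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage[left=3cm, right=3cm, top=2cm, bottom=2cm]{geometry}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\lcr}{lcr}
\DeclareMathOperator{\lpcr}{lpcr}

\title{A Factor Two Gap Between the Local Crossing Number\\ and the Local Pair-Crossing Number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We show that the local crossing number of a graph can exceed its local pair-crossing number.
The two differ already when each edge may cross four others, and their ratio can be arbitrarily close to $2$.
\end{abstract}

\section{Introduction}

There are two natural ways to measure how heavily an edge is crossed in a drawing of a graph: one can count its crossing points, or one can count the edges that it crosses.

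\begin{definition} [Local Crossing Numbers]
The \emph{local crossing number} $\lcr(G)$ is the least $k$ for which $G$ has a drawing in the plane with at most $k$ crossings on each edge.
The \emph{local pair-crossing number} $\lpcr(G)$ is the least $k$ for which $G$ has a drawing in which each edge crosses at most $k$ other edges, each of them any number of times.
\end{definition}
\noindent As usual, edges are simple polygonal arcs that pass through no vertex, two edges share finitely many interior points and cross at each of them, and no three edges cross at one point.
Graphs with $\lcr(G) \le k$ are called \emph{$k$-planar}.

Clearly $\lpcr(G) \le \lcr(G)$.
Whether equality always holds is the local form of the well-known question of whether the crossing number equals the pair-crossing number \cite{PT00, survey}.
Ackerman and Schaefer \cite{AS14} proved equality when $\lpcr(G) \le 2$ and left the general case open.
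Progress since then has been on upper bounds.
A redrawing argument of Schaefer and \v{S}tefankovi\v{c} \cite{SS04} bounds $\lcr(G)$ by an exponential function of $k = \lpcr(G)$, and Fox, Pach, and Suk \cite{FPS25} recently improved this to $k^3 + O(k^2)$.
To our knowledge, no graph with $\lcr(G) > \lpcr(G)$ has been given before.
We construct such graphs, and so settle the equality question in the negative.

\begin{theorem} [Main Result] \label{thm:main}
\leavevmode
\begin{enumerate}
\item[(a)] For every $k \ge 4$, there is a simple graph $G$ with $\lpcr(G) \le k$ and $\lcr(G) \ge k + \lfloor k/4 \rfloor$.
\item[(b)] For every $\varepsilon > 0$ and all sufficiently large $k$, there is a simple graph $G$ with
$$\lpcr(G) \le k \qquad \text{and} \qquad \lcr(G) \ge (2 - \varepsilon) k.$$
\end{enumerate}
In both parts, the bound on $\lpcr(G)$ is witnessed by a drawing in which adjacent edges do not cross and any two edges cross at most twice.
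\end{theorem}

A drawing of this kind has at most $2k$ crossings on each edge, so part (b) is asymptotically optimal for such drawings:

\begin{corollary}
Let $g(k)$ be the largest local crossing number of a graph that can be drawn so that each edge crosses at most $k$ other edges, each at most twice.
Then $g(k) = (2 - o(1))k$.
\end{corollary}

The closest earlier construction that we know is Schaefer's $4$-planar graph with no \emph{simple} $4$-planar drawing \cite{book} (see also \cite{HLRT20}).
It shows that a local budget can force two edges to meet twice, which is also the idea behind part (a).
We need more, namely that the second meeting cannot be paid for within the budget or avoided by redrawing other edges.
For part (b), we nest many copies of a gadget, so that the small costs of avoiding double crossings accumulate on a single edge.

Together with \cite{AS14}, Theorem \ref{thm:main} decides for every $k \ne 3$ whether all graphs with $\lpcr(G) \le k$ are $k$-planar.
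We do not resolve the case $k = 3$, nor the question of whether $\lcr(G) = O(\lpcr(G))$.

\section{Proof of Main Result}

It is convenient to build our graphs out of solid pieces that no edge can cross.

\begin{definition} [Hub Graph]
A \emph{hub graph} consists of hubs, ordinary vertices, and edges.
A \emph{hub} is a cyclically ordered set of at least two vertices, called \emph{ports}.
The edges form a simple graph on the ports and ordinary vertices, in which every port has degree one.
Regarding each hub as connected, we require that for every hub $H$, each component that remains after deleting $H$ is joined to $H$ by at least two edges.

In a \emph{disc drawing} on the sphere, the hubs are disjoint closed discs, each with its ports on its boundary in the given cyclic order (in either orientation).
The ordinary vertices lie outside the discs, and the edges meet the discs only at their endpoints.
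\end{definition}

The first lemma turns hub graphs into ordinary graphs.
It uses the standard device of replacing an edge by many parallel paths (see e.g.\ \cite{BPS21}), together with a first moment count of the conflicts that survive in a random sample (as in e.g.\ \cite{BP19}).

\begin{lemma} \label{lem:hubs}
For every hub graph $X$ and every $K \ge 0$, there is a simple graph $G$ such that
(1) every disc drawing of $X$ extends to a drawing of $G$ with no new crossings, and
(2) if $\lcr(G) \le K$, then $X$ has a disc drawing with at most $K$ crossings on each edge.
\end{lemma}
\begin{proof}
Replace each hub with $p$ ports by a wheel with $2p$ rim vertices, with the ports at every second rim vertex in their cyclic order.
Let $h$ be the total number of wheel edges, let $\ell$ be the number of edges of $X$, and fix an integer $N > K(\ell + 2h)$.
Obtain $G$ by replacing each wheel edge by $N$ internally disjoint paths of length two.
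Each hub has become a planar graph that can be drawn inside its disc, which proves (1).

For (2), take a drawing of $G$ with at most $K$ crossings per edge.
For each wheel edge, choose one of its $N$ paths uniformly and independently.
An edge of $X$ crosses at most $K$ paths, and a chosen path crosses at most $2K$ paths that belong to other wheel edges.
Each of these is chosen with probability $1/N$, so the expected number of such conflicts is at most $K(\ell + 2h)/N < 1$.
Fix a choice with no conflict.
Discard the other paths, and keep a simple arc between the ends of each chosen path.
Now the wheels are drawn without crossings, they are pairwise disjoint, and they meet the edges of $X$ only at ports.

A wheel is $3$-connected, so by Whitney's theorem its embedding in the sphere is unique: the faces are its triangles and one face bounded by the rim.
No triangle contains two ports.
Thus an edge between two ports of a wheel lies in its rim face.
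So does every component that remains after deleting this wheel, together with its attaching edges, since it lies in a single face and is joined to two ports.
For each wheel, take the union of its closed triangular faces as the disc of the hub.
This gives the required disc drawing.
\end{proof}

We will repeatedly use the following parity fact.
If $Z$ is a closed polygonal curve with finitely many self-crossings, then the regions of its complement can be $2$-colored so that the color changes whenever one crosses $Z$.
We say that $Z$ \emph{separates} two connected sets if they are disjoint from $Z$ and have different colors.
An arc that meets $Z$ only in crossings does so an odd number of times exactly when $Z$ separates its ends.
In particular, if $Z$ passes once through the disc of a hub, then it separates the two resulting open arcs of the boundary of that disc.

\begin{proof} [Proof of Theorem \ref{thm:main}(a)]
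Let $M := 3\lfloor k/4 \rfloor - 2$.
We define a hub graph by drawing it.
There is one hub, drawn as a rectangle with its ports on the top side, and one ordinary vertex $y$ above it.
The edges are:
\begin{itemize}
\item $k-1$ \emph{tolls}, which go from $y$ down to the hub;
\item an edge $e$ that arches over $y$, with one end on each side of the tolls;
\item $M$ parallel \emph{low edges}, which start to the left of $e$, pass below $y$, and end to the right of $e$;
\item an edge $w$ that goes up from $y$, crosses $e$, and ends at a port $z$ to the right of all the edges so far;
\item $k-1-M$ tiny nested arches over the left end of $e$, and $k-1$ tiny nested arches over $z$.
\end{itemize}
Each low edge crosses $e$ twice and every toll once.
The low edges, $e$, and $w$ each cross exactly $k$ edges, each toll crosses $M$, and each tiny arch crosses one.

Now take any disc drawing with at most $K$ crossings per edge.
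By Lemma \ref{lem:hubs}, it suffices to show that $K \ge k + \lfloor k/4 \rfloor$.
Close $e$ to a Jordan curve by an arc through the hub, and call the side containing the toll ports its \emph{inside}.
The $k-1-M$ arches over the end of $e$ have one end on each side, so they all cross $e$.
If $y$ is outside, then every toll also crosses $e$, and hence
$$K \ge 2k - 2 - M \ge k + \lfloor k/4 \rfloor.$$

So suppose that $y$ is inside, in which case $w$ crosses $e$.
Let $F$ consist of the $M$ low edges and the $k-1$ arches over $z$, and suppose that $x$ edges of $F$ cross $e$.
Each of these has both ends outside, so it crosses $e$ at least twice.
Any other edge of $F$ can be closed through the hub to a curve that lies entirely outside.
This curve separates $z$ from the toll ports, and hence from the whole inside, which contains $y$.
So the edge crosses $w$.
Counting the crossings on $e$ and on $w$ gives
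$$K \ge k - M + 2x \qquad \text{and} \qquad K \ge k + M - x.$$
Adding twice the second inequality to the first yields $K \ge k + M/3$.
We may take $K$ to be an integer, and so $K \ge k + \lfloor k/4 \rfloor$.
\end{proof}

We now give the construction for part (b).
Fix an integer $n \ge 4$ with $6/n \le \varepsilon$, and set
$$m := n^2, \qquad T := 8m^2, \qquad d := 16n^5, \qquad d' := 8md.$$
The hubs form a rooted tree, and each has a label $(i, j)$.
The root has label $(d, d')$.
A hub with $i = 0$ or $j = 0$ is a \emph{leaf}.
Every other hub $H$ carries $T$ \emph{gadgets}, and each gadget has its own $2m$ children of $H$:
\begin{itemize}
\item \emph{gates} $Q_1, \dots, Q_m$, with label $(i-1, j)$;
\item \emph{anchors} $A_1, \dots, A_{m-1}$ and a \emph{reference hub} $C$, with label $(i, j-1)$.
\end{itemize}
The number $L$ of leaves depends only on $n$.
Let
$$M := \left\lfloor \frac{k - L}{m} \right\rfloor, \qquad a := \left\lfloor \frac{k}{d} \right\rfloor, \qquad K := \left(2 - \frac{6}{n}\right) k,$$
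where $k$ is large enough that $k \ge d$ and $mM \ge (1 - 1/n)k$.
In particular, $M \ge k/(2m) \ge 2$ and $k/(2d) \le a \le k/n$.

Again we define the edges, and the order of the ports, by a drawing.
To draw one gadget of $H$, let the top side of $H$ be the horizontal axis.
Draw the children as small rectangles, with $Q_r$ at $(r, 2)$, $A_r$ at $(r + \frac12, 4)$, and $C$ at $(-2, 2)$.
The edges of the gadget come in the following bundles of parallel arcs, which reach the children from below.
\begin{itemize}
\item There are $k - a$ vertical \emph{tolls} from $H$ to each gate, and $2mk$ vertical \emph{tethers} from $H$ to $C$.
\item There are $a$ \emph{arches} from $H$ to itself, along the path $(0,0), (0,3), (m+1,3), (m+1,0)$.
\item For each $1 \le r \le m$ there are $M$ \emph{ropes} from $A_{r-1}$ to $A_r$, where $A_0 = A_m := H$.
They go vertically to height $1$, horizontally across the tolls of $Q_r$, and vertically to their other end.
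The first bundle starts at $(-1, 0)$, and the last ends at $(m+2, 0)$.
\end{itemize}
The $T$ gadgets of each hub are scaled down and placed side by side on its top side.
Finally, add one ordinary vertex $\rho$ above everything, and join each leaf to $\rho$ by an edge, called a \emph{probe}, which runs vertically upward until it is above all the gadgets.
Call the result $X$.
It is a hub graph, since $X - \rho$ is connected, there are at least two leaves, and each bundle between two hubs has at least $M \ge 2$ edges.

\begin{lemma} \label{lem:upper}
In this drawing of $X$, each edge crosses at most $k$ other edges, each at most twice, and adjacent edges do not cross.
\end{lemma}
\begin{proof}
A rope crosses the $a$ arches of its gadget twice each, and $k - a$ tolls once each.
A toll crosses $M$ ropes, and a tether crosses nothing.
An arch crosses $mM$ ropes and at most $L$ probes, and $mM + L \le k$.
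A probe crosses the arches of a gadget, once each, exactly when its leaf is a gate of that gadget or descends from one, and it crosses nothing else.
There are at most $d$ such gadgets, and $da \le k$.
The only adjacent edges are the probes, and these do not cross each other.
\end{proof}

From now on, suppose for contradiction that $X$ has a disc drawing with at most $K$ crossings on each edge.
We associate $a + M$ closed curves, called \emph{loops}, with each gadget.
An \emph{arch loop} is an arch, closed by an arc through $H$.
A \emph{rope loop} consists of one rope from each of the $m$ bundles, joined by arcs through the anchors and through $H$; we fix any partition of the ropes into $M$ rope loops.
No edge belongs to two loops, and the edges of any one loop have at most $mK$ crossings in total.

\begin{lemma} \label{lem:gadget}
Every gadget has either a gate that is separated from $\rho$ by at least $4k/d$ loops of the gadget, or an anchor or reference hub that is separated from $\rho$ by at least $4k/d'$ loops of the gadget.
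\end{lemma}
\begin{proof}
Suppose not.
Then fewer than $m \cdot 4k/d' = k/(2d) \le a$ arch loops separate $\rho$ from an anchor or from $C$.
Hence there is an arch $e$ whose loop gives $C$ and all anchors the same color.
Similarly, call a rope loop \emph{good} if it gives $C$ and all gates the same color.
The number of rope loops that are not good is at most
$$(m+1) \cdot \frac{4k}{d} \le \frac{k}{2mn} \le \frac{M}{n}.$$

Each loop of the gadget misses some tether, since there are $2mk > mK$ tethers.
It therefore gives $C$ the color of the tether ports on $H$, which is opposite to the color of the toll ports on $H$.
This has two consequences.
\begin{itemize}
\item Every toll crosses every good rope loop an odd number of times.
\item The loop of $e$ is a Jordan curve; call its side containing the toll ports on $H$ the \emph{inside}.
Then all anchors are outside, as are the rope ports on $H$.
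So both ends of every rope are outside.
\end{itemize}

Call a toll \emph{free} if it does not cross $e$; free tolls lie inside.
Call a gate \emph{clean} if fewer than $2k/n$ of its tolls cross $e$.
Since $e$ has fewer than $2k$ crossings, at least $m - n = (1 - 1/n)m$ gates are clean.
The number of free tolls of a clean gate is more than
$$k - a - \frac{2k}{n} \ge \left(1 - \frac{3}{n}\right) k = \frac{K}{2}.$$

Let $Z$ be a good rope loop and $Q$ a clean gate.
We claim that a single rope of $Z$ crosses all free tolls of $Q$.
Fix one free toll $t$ of $Q$.
Since $t$ crosses $Z$ an odd number of times, it crosses some rope $b$ of $Z$ an odd number of times.
Let $t'$ be another free toll of $Q$.
Form a closed curve $Y$ from $t$, $t'$, an arc through $Q$, and the boundary arc of $H$ that joins the ports of $t$ and $t'$ on the inside.
Then $Y$ lies inside.
The outside is connected and contains both ends of $b$, so $Y$ does not separate these ends.
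Thus $b$ crosses $t \cup t'$ an even number of times, and so it crosses $t'$.
This proves the claim.

The rope $b$ has more than $K/2$ crossings with the tolls of $Q$, so different clean gates yield different ropes of $Z$.
Each such rope has a point inside and both ends outside, so it crosses $e$ at least twice.
Summing over all good rope loops and clean gates, the number of crossings on $e$ is at least
$$2 \cdot \left(1 - \frac1n\right) M \cdot \left(1 - \frac1n\right) m \ \ge\ 2\left(1 - \frac1n\right)^3 k \ >\ K,$$
a contradiction.
\end{proof}

\begin{proof} [Proof of Theorem \ref{thm:main}(b)]
By Lemmas \ref{lem:hubs} and \ref{lem:upper}, it suffices to rule out the disc drawing assumed above.
For each gadget, fix a child as in Lemma \ref{lem:gadget}.
Walk down from the root hub as follows.
At a hub that is not a leaf, choose one of its $T$ gadgets uniformly at random, move to the fixed child of this gadget, and \emph{mark} the loops of the gadget that separate this child from $\rho$.
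The walk reaches a leaf only after $d$ moves to gates or $d'$ moves to other children.
In either case, it marks at least $4k$ loops.

Condition on the walk up to the step at which it marks a loop $Z$ and moves to a hub $H'$.
Then $Z$ is disjoint from $H'$ and from all its descendants.
Say that a gadget carried by $H'$ or by a descendant is \emph{split} if its carrier and its children do not all have the same color with respect to $Z$.
These hubs are connected by bundles of at least $M$ edges each, so a split gadget has at least $M$ edges that cross $Z$.
Different gadgets have no edge in common, so the number of split gadgets is at most
$$\frac{mK}{M} \le 4m^2 = \frac{T}{2}.$$
The rest of the walk chooses any given gadget with probability at most $1/T$.
Hence, with probability at least $1/2$, it chooses no split gadget.
In that case the final leaf has the same color as $H'$.
So $Z$ separates this leaf from $\rho$, and its probe crosses an edge of $Z$.

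Since the loops are edge-disjoint, the expected number of crossings on the probe of the final leaf is at least half the expected number of marked loops.
Some probe therefore has at least $2k > K$ crossings, a contradiction.
\end{proof}

The double crossings in these constructions are tied to endpoints.
An arch crosses a rope twice because both ends of the rope are held outside the arch while its middle is held inside, and nothing forces the rope to make this trip a second time.
A ratio larger than $2$ would need graphs whose best drawings, in the pair-crossing sense, all contain two edges that cross at least three times.
Our argument does not produce such graphs, and a wide gap remains between $(2 - o(1))k$ and the upper bound of \cite{FPS25}.

\begin{thebibliography}{9}

\bibitem{AS14}
E.~Ackerman and M.~Schaefer.
A crossing lemma for the pair-crossing number.
In \emph{Graph Drawing (GD 2014)}, LNCS 8871, pp.~222--233.

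\bibitem{BPS21}
N.~van Beusekom, I.~Parada, and B.~Speckmann.
Crossing numbers of beyond-planar graphs revisited.
arXiv:2105.12452, 2021.

\bibitem{BP19}
G.~Bodwin and S.~Patel.
A trivial yet optimal solution to vertex fault tolerant spanners.
In \emph{Principles of Distributed Computing (PODC 2019)}.

\bibitem{FPS25}
J.~Fox, J.~Pach, and A.~Suk.
From local pair-crossing number to local crossing number.
In \emph{Graph Drawing and Network Visualization (GD 2025)}, LIPIcs 357, pp.~31:1--31:6.

\bibitem{HLRT20}
M.~Hoffmann, C.-H.~Liu, M.~M.~Reddy, and C.~D.~T\'oth.
Simple topological drawings of $k$-planar graphs.
arXiv:2008.10794, 2020.

\bibitem{PT00}
J.~Pach and G.~T\'oth.
Which crossing number is it anyway?
\emph{Journal of Combinatorial Theory, Series B} 80 (2000), 225--246.

\bibitem{book}
M.~Schaefer.
\emph{Crossing Numbers of Graphs}.
CRC Press, 2018.

\bibitem{survey}
M.~Schaefer.
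The graph crossing number and its variants: a survey.
\emph{Electronic Journal of Combinatorics}, Dynamic Survey DS21.

\bibitem{SS04}
M.~Schaefer and D.~\v{S}tefankovi\v{c}.
Decidability of string graphs.
\emph{Journal of Computer and System Sciences} 68 (2004), 319--334.

\end{thebibliography}

\end{document}
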